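\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\MM}{\mathbb M^{2,2}}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\tP}{\tilde P}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title{Nonlinear Gravitons, Quadrics,\\ and Docile Twistor Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
LeBrun and Mason showed that small self-dual deformations of the standard split-signature conformal structure on $S^2\times S^2$ correspond to small deformations of $\RP^3\subset\CP_3$. We replace smallness by a pointwise, projectively invariant condition. If an embedded $\RP^3$ misses a smooth quadric, and none of its tangent lines is tangent to that quadric, then it arises from exactly one self-dual Zollfrei conformal structure. We also show that the Zollfrei condition is closed among self-dual metrics, that it is automatic for scalar-flat indefinite K\"ahler metrics on $S^2\times S^2$, and that every self-dual Zollfrei $4$-manifold is diffeomorphic to one of the two standard models.
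\end{abstract}

\section{Introduction}

Penrose's nonlinear graviton construction \cite{pen} recovers a self-dual conformal $4$-manifold from a family of rational curves in a complex $3$-fold. For metrics of signature $({+}{+}{-}{-})$, LeBrun and Mason \cite{LM} found a global counterpart that uses holomorphic disks. It applies to self-dual metrics which are {\em Zollfrei}, meaning that all null geodesics are embedded circles. The basic examples are the difference $g_0$ of the two round metrics on $S^2\times S^2$, and its quotient $\MM$ by the product of the antipodal maps.

A space-time-oriented self-dual Zollfrei manifold has a {\em twistor pair} $(Z,P)$, where $Z$ is a compact complex $3$-fold and $P\approx\RP^3$ is a totally real submanifold. The pair belonging to $g_0$ is $(\CP_3,\RP^3)$. The main result of \cite{LM}, Theorem C there, says that this construction is a bijection between unspecified small neighborhoods of $[g_0]$ and of the standard $\RP^3$. The purpose of this article is to leave these neighborhoods behind.

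We begin on the metric side. LeBrun and Mason proved that the Zollfrei condition survives small self-dual deformations. In fact it survives all of them.

\begin{main}\label{A}
On a compact connected oriented $4$-manifold, the Zollfrei metrics form an open and closed subset of the smooth self-dual split-signature metrics, in the $C^2$ topology.
\end{main}

Together with \cite[Theorem 8.5]{LM}, this shows that every metric joined to $g_0$ by a $C^\infty$-continuous path of self-dual metrics has a twistor pair of the form $(\CP_3,P)$.

The underlying manifolds were classified up to homeomorphism in \cite{LM}, where it was conjectured that the space-time-orientable ones are diffeomorphic to $S^2\times S^2$. We confirm this, and treat the other case as well.

\begin{main}\label{B}
A connected self-dual Zollfrei $4$-manifold is diffeomorphic to $S^2\times S^2$ or to $\MM$.
\end{main}

Our central concern is with the questions of which $P\subset\CP_3$ occur, and whether $P$ determines the conformal structure. Fix a smooth quadric surface $Q\subset \CP_3$. A smooth submanifold $P\approx\RP^3$ of $\CP_3-Q$ will be called {\em docile} if no complex projective line containing a non-zero tangent vector of $P$ is tangent to $Q$. A holomorphic disk with boundary on $P$ will be called {\em minimal} if its intersection number with $Q$ is $1$.

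\begin{main}\label{C}
Let $P\subset\CP_3$ be docile. Then each point of $Q$ lies on exactly one minimal disk. These disks are embedded, their interiors foliate $\CP_3-P$, and they endow $Q\approx S^2\times S^2$ with a smooth self-dual Zollfrei conformal structure whose twistor pair is $(\CP_3,P)$. Up to equivalence, no other space-time-oriented self-dual Zollfrei manifold has this twistor pair. There is therefore a one-to-one correspondence between
\begin{itemize}
\item $PSL(4,\CC)$-orbits of submanifolds which are docile for some quadric; and
\item equivalence classes of space-time-oriented self-dual Zollfrei conformal structures with docile twistor pair.
\end{itemize}
\end{main}

Here equivalences are conformal diffeomorphisms respecting the orientation and the space-time orientation. Docility is a $C^1$-open condition which holds for the standard $\RP^3$, so all the twistor data of \cite[Theorem C]{LM} are covered. It is also easy to check. For example, it holds for
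$$P_\phi=\{[x+i\phi(x)]~|~x\in\RR^4-0\}$$
whenever $\phi:\RR^4-0\to\RR^4$ is smooth, odd, homogeneous of degree $1$, and satisfies $\|d\phi\|<1$. In \S\ref{metrics} we also give a family of totally real submanifolds $P_\kappa$ which are docile for $0\le\kappa<1$, and which arise from no metric at all for $\kappa>1$.

Finally, the Zollfrei hypothesis in the K\"ahler results of \cite{LM} is superfluous on $S^2\times S^2$.

\begin{main}\label{D}
Every scalar-flat indefinite K\"ahler metric on a complex surface diffeomorphic to $S^2\times S^2$ is Zollfrei. The surface is therefore $\CP_1\times\CP_1$, and the twistor space is $\CP_3$.
\end{main}

The closest precedent for Theorem \ref{C} is one dimension lower. LeBrun and Mason \cite{LMdocile} introduced docile surfaces in $\CP_2$, defined by transversality to the tangent lines of a conic, and proved existence and uniqueness of the associated disks; see also Rochon \cite{rochon}. Our definition and terminology are modeled on theirs. Their proof passes to a branched cover where the surface is the graph of a diffeomorphism of $\CP_1$, and this supplies both an isotopy to the standard model and area bounds. We use neither of these. Instead, we keep $P$ fixed and prove a non-linear version of the Iwasawa factorization of loops in $SL(2,\CC)$.

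In dimension four, the earlier non-perturbative results known to us assume a symmetry. Nakata \cite{nakata} showed that the circle-invariant K\"ahler metrics of Tod \cite{tod} and Kamada \cite{kamada} are Zollfrei, computed their twistor pairs, and found a critical condition beyond which the correspondence breaks down. Another circle-invariant construction is outlined in \cite{LMew}.

We do not claim that docility is necessary. Nor do we decide whether every twistor space is $\CP_3$, or whether every self-dual Zollfrei metric on $\MM$ is conformally flat.

\section{Zollfrei Metrics and Twistor Pairs}

We first collect what is needed from \cite{LM}. All data are smooth. Let $(M,g)$ be a connected oriented split-signature $4$-manifold. The wedge product has Lorentz signature on the bundle $\Lambda^-$ of anti-self-dual $2$-forms, and the {\em $\beta$-planes} are the kernels of its non-zero null elements. They form a circle bundle $\pp:F\to M$, and two distinct $\beta$-planes at a point are transverse. Lifting each $\beta$-plane horizontally gives a plane field $E$ on $F$, which is integrable exactly when $g$ is self-dual. Its leaves then project to the immersed {\em $\beta$-surfaces} of $M$.

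The complex $\beta$-planes form a $\CP_1$-bundle over $M$, each fiber of which is cut in two by $F$. A {\em space-time orientation} amounts to a choice $\mathcal Z_+$ of one of the two closed disks over each point, made continuously. It orients $E$ and the fibers of $\pp$, and it always exists on a double cover. For self-dual $g$, the following hold.

\begin{enumerate}
\item[(Z1)] The metric is Zollfrei iff its $\beta$-surfaces are all embedded spheres or all embedded projective planes. The first case is the space-time-orientable one \cite[Theorems 5.4, 5.14]{LM}.
\item[(Z2)] In the first case, $M$ is homeomorphic to $S^2\times S^2$, the leaves of $E$ are the fibers of a fibration $\qq:F\to P\approx\RP^3$, and distinct $\beta$-surfaces meet in exactly two points \cite[5.10--5.12]{LM}.
\item[(Z3)] In the second case, $M$ is not spin. Its space-time-oriented double cover is Zollfrei, and the deck transformation preserves each $\beta$-surface \cite[5.13, 5.15]{LM}.
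\item[(Z4)] In the first case, collapsing $\partial\mathcal Z_+=F$ by $\qq$ yields the compact complex $3$-fold $Z\supset P$. Locally over $M$, and away from finitely many values of a fiber coordinate $\zeta$, the bundle $T^{0,1}(Z-P)$ is spanned by $\partial/\partial\bar\zeta$ and two vector fields $\mathfrak w_1,\mathfrak w_2$. These commute with $\partial/\partial\bar\zeta$, extend smoothly to $F$, and span $E$ there \cite[\S7]{LM}.
\end{enumerate}

The fibers of $\mathcal Z_+$ become embedded holomorphic disks in $(Z,P)$, the {\em twistor disks}, and their interiors foliate $Z-P$.

\section{The Smooth Topology}

An element of $\Lambda^-$ will be called {\em timelike} if it lies strictly inside the null cone.

\begin{lem}\label{pos}
Let $\omega\in\Lambda^-_x$ be timelike, and orient $T_xM$ by $\omega\wedge\omega$. Then $\omega$ is non-zero on every $\beta$-plane, and any two distinct $\beta$-planes, oriented by $\omega$, intersect positively.
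\end{lem}
\begin{proof}
With this orientation, the wedge product on $\Lambda^-_x$ has signature $({+}{-}{-})$. Each $\beta$-plane is the kernel of a null form $\varphi$ with $\omega\wedge\varphi>0$. This inequality says that $\omega$ is non-zero on the plane, and that the resulting orientation matches the co-orientation given by $\varphi$. Two non-proportional null forms in the same half of the cone satisfy $\varphi\wedge\varphi'>0$.
\end{proof}

We now produce such a form by integral geometry. The same device was applied to smooth projective planes by McKay \cite{mckay}, and goes back to Reznikov; see \cite[\S15]{mckay2}.

\begin{prop}\label{crofton}
A space-time-oriented self-dual Zollfrei manifold carries a symplectic form for which each $\beta$-surface $S$ is a symplectic sphere with $S\cdot S=2$. Its cohomology class is a multiple of the Poincar\'e dual of $S$.
\end{prop}
\begin{proof}
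Let $\mu$ be a volume form on $P$, and let $\omega=\pp_*\qq^*\mu$ be obtained by integration over the fibers of $\pp$. Then $\omega$ is closed. Its class is as stated because $[\mu]$ is a multiple of the Poincar\'e dual of a point.

Contracting $\qq^*\mu$ with a positive vertical vector at $z\in\pp^{-1}(x)$ gives a non-zero $2$-form $\varphi_z$ on $T_xM$ whose kernel is the $\beta$-plane $z$. As $z$ runs around the fiber, the $\varphi_z$ sweep out the rays of one half of the null cone of $\Lambda^-_x$. Their integral $\omega_x$ is therefore timelike. Now apply Lemma \ref{pos} and (Z2).
\end{proof}

We will use three theorems of symplectic topology.
\begin{itemize}
\item A closed symplectic $4$-manifold containing a symplectic sphere of positive self-intersection is diffeomorphic to $S^2\times S^2$ or to some $\CP_2\#k\overline{\CP}_2$ \cite{mcduff}.
\item Every symplectic form on $S^2\times S^2$ is diffeomorphic to a sum of area forms on the factors \cite{lalonde}.
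\item If the two areas are equal and $J$ is any compatible almost-complex structure, then the $J$-holomorphic spheres in the two factor classes are the fibers of a smooth product decomposition \cite[2.4.A]{gromov}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{B}]
In the space-time-orientable case, the intersection form is even by (Z2). Proposition \ref{crofton} and the first theorem above therefore show that $M$ is diffeomorphic to $S^2\times S^2$. This last step is the one used for K\"ahler metrics in \cite[Theorem 11.2]{LM}.

Otherwise, construct $\omega$ on the double cover $\tilde M\approx S^2\times S^2$, and let $a$ be the deck transformation. By (Z3), $a$ acts trivially on $P$, so $a^*\omega=\pm\omega$. It acts freely on each $\beta$-sphere, and so reverses its orientation. Hence $a^*\omega=-\omega$. Since $a$ is a free orientation-preserving involution of $\tilde M$, the Lefschetz formula shows that it acts on $H_2(\tilde M)$ by $-1$.

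Because $[\omega]$ is proportional to an integral class of square $2$, the two factors have equal area. An $a$-invariant Riemannian metric determines an $\omega$-compatible $J$ with $a^*J=-J$, and $a$ then preserves both families of $J$-holomorphic spheres. Thus $a=a_1\times a_2$ in a suitable product decomposition, where the $a_i$ are orientation-reversing involutions of $S^2$.

Each $a_i$ is smoothly conjugate to the antipodal map or to a reflection, and at least one is antipodal because $a$ is free. If the other were a reflection, $M$ would be the sphere bundle of $\lambda\oplus\RR^2$ over $\RP^2$, where $\lambda$ is the tautological line bundle. Its total Stiefel--Whitney class would then be $(1+w_1(\lambda))^4=1$, contrary to (Z3). Hence $M\approx\MM$.
\end{proof}

\section{Limits of Zollfrei Metrics}

Compact leaves can degenerate only by acquiring large area. We use this principle in the following form.

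\begin{lem}\label{leaves}
Let $E_j\to E$ be a $C^1$-convergent sequence of smooth, oriented, integrable $2$-plane fields on a compact Riemannian manifold $F$. Let $L_j$ be spherical leaves of $E_j$ of bounded area, passing through points $z_j\to z$. Then the leaf $L$ of $E$ through $z$ is a sphere, and a subsequence of the $L_j$ converges to it in $C^1$.
\end{lem}
\begin{proof}
Embed $F$ in Euclidean space. The $L_j$ have bounded area and uniformly bounded second fundamental forms. By the compactness theorem for such immersions \cite{breuning}, a subsequence converges in $C^1$, after reparameterization, to an immersion of $S^2$. This immersion is tangent to $E$, and so covers $L$. Since $L$ is orientable, the covering has one sheet.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Openness is \cite[Theorem A]{LM}. Suppose that self-dual Zollfrei metrics $g_j$ converge in $C^2$ to $g$, and assume first that these metrics are space-time-oriented. For large $j$, write $g_j=A_j^*g$ with $A_j$ a $g$-self-adjoint endomorphism near the identity. This identifies the bundles of $\beta$-planes, and then $E_j\to E$ in $C^1$.

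Fix a Riemannian metric on $F$ and a small $r>0$. Let $\Delta_j(w)$ be the intrinsic $r$-ball about $w$ in its $E_j$-leaf. Given $z\in F$, choose $z'\neq z$ in the same fiber of $\pp$. The $E$-leaves through $z$ and $z'$ have projections which cross transversely at $\pp(z)$. So $z$ has a neighborhood $U$ such that $\pp\Delta_j(w)$ and $\pp\Delta_j(z')$ have a transverse intersection point for all $w\in U$ and all large $j$.

Let $L$ be an $E_j$-leaf meeting $U$. By (Z1), $\pp|_L$ is an embedding. Hence $\pp(L)$ is not the $\beta$-surface determined by $z'$, and by (Z2) it meets that surface just twice. It follows that $L\cap U$ cannot contain three points with disjoint $r$-balls. So $L\cap U$ is covered by two intrinsic balls of radius $2r$, and its area is bounded independently of $L$ and $j$. Covering $F$ by finitely many such $U$ bounds the areas of all the leaves.

By Lemma \ref{leaves}, each leaf $L$ of $E$ is a sphere and is a $C^1$ limit of leaves $L_j$. A double point of $\pp|_L$ would be transverse, and would therefore persist for $\pp|_{L_j}$. Thus $\pp|_L$ is an embedding, and $g$ is Zollfrei by (Z1).

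In the remaining case, apply this argument to the double cover. The deck transformation preserves each $L_j$ by (Z3), and hence each $L$. The $\beta$-surfaces of $g$ are then embedded projective planes, and (Z1) applies again.
\end{proof}

\section{Docile Submanifolds}

We now turn to Theorem \ref{C}. Identify $\CC^4$ with the $2\times2$ matrices in such a way that $Q$ is the zero locus of $q=\det$. Write $z\cdot w$ for the symmetric bilinear form with $z\cdot z=q(z)$. Then $\CP_3-Q$ is doubly covered by
$$G=SL(2,\CC)=\{q=1\},$$
and we let $\tP=-\tP\subset G$ denote the inverse image of $P$.

If $p\in G$ and $v\in T_pG=p^\perp$, then $q(sp+tv)=s^2+t^2q(v)$. The corresponding line is thus tangent to $Q$ iff $q(v)=0$. Call a real subspace {\em non-null} if $q$ vanishes on it only at the origin, and call a submanifold of $G$ non-null if all its tangent spaces are. Then $P\approx\RP^3$ is docile iff $\tP$ is non-null. The standard example is $\tP=SU(2)$.

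\begin{lem}\label{linear}
Let $q$ be a non-degenerate quadratic form on $\CC^3$, and let $T\subset\CC^3$ be a non-null real $3$-plane.
\begin{enumerate}
\item[(i)] If $v,w\in T$ are independent over $\RR$, the polynomial $t\mapsto q(tv-w)$ has one root in the open upper half-plane and one in the lower.
\item[(ii)] $T$ is totally real.
\item[(iii)] If $n\in\CC^3$ is non-zero and $q(n)=0$, then $v\mapsto n\cdot v$ maps $T$ onto $\CC$.
\end{enumerate}
\end{lem}
\begin{proof}
The map $q/|q|:\mathbb P(T)\to S^1$ is null-homotopic, since $\pi_1(\RP^2)$ is finite. So the argument of $q(tv-w)$ has zero net change as $t$ traverses $\RR$, which gives (i). If $v$ and $w=iv$ both lay in $T-0$, the polynomial would have a double root; this gives (ii). If (iii) failed, $T\cap n^\perp$ would contain independent vectors $v,w$. But $q|_{n^\perp}$ is the square of a linear form, so there would again be a double root.
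\end{proof}

Part (iii) lets us pass from tangent vectors to chords.

\begin{prop}\label{chord}
Let $N\subset G$ be a closed connected non-null $3$-manifold. Then
\begin{enumerate}
\item[(i)] $q(p-p')\neq0$ for all distinct $p,p'\in N$;
\item[(ii)] $N$ is simply connected; and
\item[(iii)] for every $z\in G$ there is a $p\in N$ with $q(z-p)=0$.
\end{enumerate}
\end{prop}
\begin{proof}
Compactify $G$ to the simply connected quadric
$$X=\{[z:z_0]\in\CP_4~|~q(z)=z_0^2\}.$$
For $p\in G$, let $C_p\subset X$ be the hyperplane section $p\cdot z=z_0$. It is a cone over a conic, with vertex $p$, and $C_p\cap G=\{z\in G~|~q(z-p)=0\}$. Set
$$I=\{(p,\xi)\in N\times X~|~\xi\in C_p-\{p\}\}.$$
Left translation identifies $I$ with the connected $7$-manifold $N\times(C_1-\{1\})$.

The projection $\pi:I\to X$ is a submersion. Indeed, if $\xi=[z:z_0]\in C_p-\{p\}$, then $n=z-z_0p$ is a non-zero null vector in $p^\perp$. The derivative of the defining function $p\cdot z-z_0$ along $T_pN$ is $v\mapsto n\cdot v$, and this is onto by Lemma \ref{linear}.

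Let $I^\circ=\pi^{-1}(X-N)$. Since $I$ becomes compact when the diagonal of $N$ is added, $I^\circ\to X-N$ is proper. Removing a closed submanifold of codimension $3$ changes neither $\pi_0$ nor $\pi_1$. So $I^\circ\to X-N$ is a fiber bundle with connected total space and simply connected base. Each fiber is therefore a single circle, and generates $\pi_1(I^\circ)=\pi_1(I)$. For $z\in G-N$, this fiber is
$$K_z=\{p'\in N~|~q(z-p')=0\}.$$
This proves (iii), the case $z\in N$ being trivial.

Now fix $p\in N$, and define $K_p$ by the same formula. Since $T_pN$ is non-null, some closed coordinate ball $B\subset N$ about $p$ meets $K_p$ only at $p$. Let $z=p+\varepsilon n$, where $n\in p^\perp$ is non-zero and null. For small $\varepsilon>0$ we have $z\in G-N$, and the circle $K_z$ contains $p$ and misses $\partial B$. Hence $K_z\subset B$. As $\pi_1(I)\to\pi_1(N)$ is onto, this proves (ii).

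Finally, suppose that $p'\in K_p-\{p\}$. Then $p'\notin B$ and $(p',p)\in I$. Since $\pi$ is open, $K_z$ has points near $p'$ for small $\varepsilon$. This contradicts $K_z\subset B$, and proves (i).
\end{proof}

Until Theorem \ref{C} has been proved, $P$ will be docile. It is then totally real. Each component of $\tP$ is simply connected, so $\tP\approx S^3$. Moreover, the function $q(p-p')/|q(p-p')|$ extends continuously to the compact, simply connected space obtained from $\tP\times\tP$ by replacing the diagonal with its normal sphere bundle. So there is a {\em bounded continuous} function
\begin{equation}\label{arg}
A(p,p')=\arg q(p-p'),\qquad p\neq p'\in\tP .
\end{equation}

This function will take the place of an area bound. Let $\HH$ be the closed upper half-plane and $D$ the closed unit disk. Holomorphic maps on such domains are always understood to be smooth up to the boundary. We will use the following standard consequence of elliptic regularity \cite[Appendix B]{MS}: a sequence of holomorphic maps which is locally bounded in $C^1$, and which satisfies smoothly convergent totally real boundary conditions, has a subsequence converging in $C^\infty_{loc}$ up to the boundary.

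\begin{lem}\label{hit}
Let $k:\HH-\{0\}\to G$ be holomorphic and non-constant, with $k(\RR-\{0\})\subset\tP$. Then, for all $p$ in a non-empty open subset of $\tP$, the function $q(k-p)$ has an isolated zero in the open half-plane.
\end{lem}
\begin{proof}
There is a real $t_0\neq0$ with $v=k'(t_0)\neq0$. Choose a curve $p_\varepsilon$ in $\tP$ with $p_0=k(t_0)$, whose initial velocity $w$ is independent of $v$. As $\varepsilon\to0^+$,
$$\varepsilon^{-2}q\big(k(t_0+\varepsilon t)-p_\varepsilon\big)\longrightarrow q(tv-w)$$
locally uniformly in $t$. By Lemma \ref{linear} and Rouch\'e's theorem, $q(k-p_\varepsilon)$ has an isolated interior zero for small $\varepsilon$. This zero persists when $p_\varepsilon$ is perturbed.
\end{proof}

\begin{prop}\label{liouville}
Every bounded holomorphic map $h:\HH\to G\subset\CC^4$ with $h(\RR)\subset\tP$ is constant.
\end{prop}
\begin{proof}
The set $\tP-h(\RR)$ is dense in $\tP$. We first show that, for $p$ in this set, $f_p=q(h-p)$ has only finitely many zeros. Let $n(r)$ count its zeros of modulus less than $r$, and put
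$$m(r)=\int_0^\pi\log|f_p(re^{i\theta})|\,d\theta .$$
For $r$ outside a discrete set, the argument principle gives
$$2\pi n(r)=A(h(r),p)-A(h(-r),p)+r\,m'(r).$$
If $\pi n(r)$ ever exceeded $\sup|A|$, the continuous function $m$ would grow at least logarithmically. But $m$ is bounded above. Hence $n(r)$ is bounded.

Now let $a_j\in\RR$ and $b_j>0$ be such that $a_j+b_jt\to\infty$ locally uniformly on $\HH-\{0\}$. We claim that
\begin{equation}\label{star}
\mbox{\em any $C^\infty_{loc}$ limit $k$ of the maps $t\mapsto h(a_j+b_jt)$ is constant.}
\end{equation}
Otherwise, Lemma \ref{hit} gives a $p\notin h(\RR)$ for which $q(k-p)$ has an isolated interior zero. By Hurwitz's theorem $f_p$ then has zeros tending to infinity, which is impossible.

Next we show that $|t\,h'(t)|$ is bounded on $\HH$. Suppose that $|t_jh'(t_j)|\to\infty$, so that $t_j\to\infty$. Let $s_j\in\HH$ maximize
$$\big(\tfrac12|t_j|-|t-t_j|\big)\,|h'(t)|$$
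over $|t-t_j|\le\frac12|t_j|$, and let $d_j$ and $R_j$ be the values of the two factors at $s_j$. Then $d_jR_j\to\infty$, and $|h'|\le2R_j$ within distance $d_j/2$ of $s_j$. Cauchy's estimate shows that $R_j\,\mathrm{Im}\,s_j$ is bounded. The maps $h(\mathrm{Re}\,s_j+t/R_j)$ therefore subconverge on $\HH$ to a limit whose derivative has norm $1$ somewhere. This contradicts (\ref{star}).

It follows that, for some $r_j\to\infty$, the maps $h(r_jt)$ converge on $\HH-\{0\}$. By (\ref{star}), the limit is a constant $y\in\tP$. If $p\notin h(\RR)\cup\{y\}$, the change in $\arg f_p$ along the semicircle of radius $r_j$ tends to zero. So does the change $A(h(r_j),p)-A(h(-r_j),p)$ along the diameter. Hence $f_p$ has no zeros at all. As such $p$ are dense, Lemma \ref{hit} shows that $h$ is constant.
\end{proof}

\section{Factoring Loops}

We recall the linear Riemann--Hilbert theory \cite{glob,oh}. Given a smooth $2\pi$-periodic loop $T_\theta$ of totally real $n$-planes in $\CC^n$, there is a holomorphic frame $X_1,\dots,X_n$ over $D$ such that the vectors $e^{i\kappa_j\theta/2}X_j(e^{i\theta})$ form a real basis of $T_\theta$. The integers $\kappa_j$ are the {\em partial indices}, and their sum is the Maslov index of the loop. The holomorphic maps with boundary values in $T_\theta$, which we call {\em real sections}, are the sums $\sum c_jX_j$ in which $c_j$ is a polynomial of degree at most $\kappa_j$ and $e^{-i\kappa_j\theta/2}c_j(e^{i\theta})$ is real.

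If a non-linear problem has a solution whose linearization has all $\kappa_j\geq-1$, then the implicit function theorem applies. The nearby solutions form a manifold whose tangent space consists of the real sections, and this manifold varies smoothly with the boundary condition.

A {\em twisted loop} will mean a smooth map $\gamma:\RR\to G$ with $\gamma(\theta+2\pi)=-\gamma(\theta)$. Any two twisted loops are homotopic, since $G$ is simply connected. Set
$$\mathcal S_\gamma=\{h:D\to G\mbox{ holomorphic}~|~\gamma(\theta)h(e^{i\theta})\in\tP\mbox{ for all }\theta\},$$
and define $\ev_\theta:\mathcal S_\gamma\to\tP$ by $\ev_\theta(h)=\gamma(\theta)h(e^{i\theta})$. Variations of $h$ will be written as $hX$, with $X:D\to\mathfrak{sl}(2,\CC)$. If $p(\theta)=\ev_\theta(h)$, the linearized boundary condition is
$$X(e^{i\theta})\in T_\theta:=p(\theta)^{-1}\,T_{p(\theta)}\tP .$$

\begin{lem}\label{regular}
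At every $h\in\mathcal S_\gamma$, all three partial indices are zero. For each $\zeta\in D$, the values $X(\zeta)$ of the real sections form a non-null real $3$-plane.
\end{lem}
\begin{proof}
The curve $\theta\mapsto p(\theta)e^{i\kappa_j\theta/2}X_j(e^{i\theta})$ is a $4\pi$-periodic loop of non-zero tangent vectors of $\tP\approx S^3$. The space of such vectors is simply connected, and $q$ has no zeros on it. Hence $e^{i\kappa_j\theta}q(X_j)$ has winding number zero. The holomorphic function $q(X_j)$ thus has $-\kappa_j$ zeros, and so $\kappa_j\le0$.

On the other hand, the loop $T_\theta$, traversed twice, is the image of a loop in $\tP$ under $p\mapsto p^{-1}T_p\tP$. Its Maslov index therefore vanishes, and so every $\kappa_j=0$.

The real sections are now the constant real combinations of the $X_j$. If $X$ is a non-zero one, the same winding argument shows that $q(X)$ has no zeros in $D$.
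\end{proof}

For $\tP=SU(2)$, the next result is the Iwasawa factorization of loops \cite[Chapter 8]{PS}.

\begin{thm}\label{factor}
For every twisted loop $\gamma$, the map $\ev_0:\mathcal S_\gamma\to\tP$ is a diffeomorphism. Its inverse varies smoothly in smooth families of twisted loops.
\end{thm}
\begin{proof}
By Lemma \ref{regular}, $\mathcal S_\gamma$ is a $3$-manifold which varies smoothly with parameters, and each $\ev_\theta$ is a local diffeomorphism.

Let $\gamma_s$, $s\in[0,1]$, be a smooth homotopy of twisted loops. We claim that $\bigcup_s\{s\}\times\mathcal S_{\gamma_s}$ is compact. Any sequence $h_j\in\mathcal S_{\gamma_{s_j}}$ is uniformly bounded, by the maximum principle, so it suffices to bound $R_j=\max|h_j'|$. This maximum is attained at a boundary point $e^{i\theta_j}$. If $R_j\to\infty$, the maps
$$k_j(t)=\gamma_{s_j}(\theta_j)\,h_j\big(e^{i(\theta_j+t/R_j)}\big),\qquad t\in\HH,$$
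are uniformly bounded in $C^1$, with $|k_j'(0)|$ bounded away from zero. Their boundary conditions converge to $k(\RR)\subset\tP$. A subsequential limit contradicts Proposition \ref{liouville}, and the claim follows.

The union is therefore a finite covering of $[0,1]\times\tP$, and the number of sheets of $\mathcal S_\gamma\to\tP$ is independent of $\gamma$. This number is not zero: since $\tP$ is connected, there is a twisted loop with values in $\tP$, and for this loop $h\equiv1$ is a solution. As $\tP$ is simply connected, each $\ev_\theta$ is a diffeomorphism on each component of $\mathcal S_\gamma$.

It remains to show that $\mathcal S_\gamma$ is connected. Suppose that $\mathcal S'$ is a component and that $h_0\in\mathcal S_\gamma-\mathcal S'$. The elements of $\mathcal S'$ which agree with $h_0$ at some boundary point lie on the smooth curve $\theta\mapsto(\ev_\theta|_{\mathcal S'})^{-1}\ev_\theta(h_0)$. For every other $h\in\mathcal S'$, the function
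$$q(h-h_0)(e^{i\theta})=q\big(\ev_\theta(h)-\ev_\theta(h_0)\big)$$
has winding number zero by (\ref{arg}), so $q(h-h_0)$ has no zeros in $D$. Such $h$ are dense. Moreover, $q(h-h_0)$ does not vanish identically for any $h\in\mathcal S'$, by Proposition \ref{chord}(i). Hurwitz's theorem now gives
$$q\big(h(\zeta)-h_0(\zeta)\big)\neq0\qquad\mbox{for all }h\in\mathcal S'\mbox{ and }|\zeta|<1 .$$
But for $\zeta$ near $1$, the map $h\mapsto h(\zeta)$ is $C^1$-close to $\gamma(0)^{-1}\ev_0$. It therefore embeds $\mathcal S'$ as a non-null submanifold of $G$. Proposition \ref{chord}(iii), with $z=h_0(\zeta)$, yields a contradiction.
\end{proof}

\section{The Family of Minimal Disks}

A minimal disk $f:(D,\partial D)\to(\CP_3,P)$ meets $Q$ once, transversely. Reparameterize it so that $f(0)\in Q$. It then has a holomorphic lift $u:D\to\CC^4-0$, unique up to sign, with
\begin{equation}\label{lift}
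q(u(\zeta))=\zeta,\qquad e^{-i\theta/2}u(e^{i\theta})\in\tP .
\end{equation}
Conversely, every solution of (\ref{lift}) defines a minimal disk. Let $\mathcal B$ be the set of these solutions.

The matrix $u(0)$ has rank one. For $\ell\in\CP_1$, let $\Pi_\ell$ be the orthogonal projection of $\CC^2$ onto $\ell$, and set
$$\Gamma_\ell(\zeta)=\Pi_\ell+\zeta(1-\Pi_\ell),\qquad\gamma_\ell(\theta)=e^{-i\theta/2}\,\Gamma_\ell(e^{i\theta}).$$
Then $\gamma_\ell$ is a twisted loop, and $\Gamma_\ell^{-1}u$ is holomorphic iff $\im u(0)=\ell$. So the elements of $\mathcal B$ with $\im u(0)=\ell$ are exactly the products $\Gamma_\ell h$ with $h\in\mathcal S_{\gamma_\ell}$. By Theorem \ref{factor},
\begin{equation}\label{product}
\mathcal B\longrightarrow\CP_1\times\tP,\qquad u\longmapsto(\im u(0),\,u(1)),
\end{equation}
is a bijection. It makes $\mathcal B$ a manifold on which $u(\zeta)$ is jointly smooth in $u$ and $\zeta$.

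The circle acts on $\mathcal B$ by $u(\zeta)\mapsto e^{-i\alpha}u(e^{2i\alpha}\zeta)$, and the action is free because $u(0)\neq0$. The quotient $M$ is a compact connected $4$-manifold. It is the space of {\em all} minimal disks, modulo reparameterization.

\begin{prop}\label{toQ}
The map $e:M\to Q$ given by $u\mapsto[u(0)]$ is a diffeomorphism.
\end{prop}
\begin{proof}
Identify $Q$ with $\CP_1\times\CP_1$ by $[z]\mapsto(\im z,\ker z)$. The first component of $e$ is a submersion, by (\ref{product}). If we hold it fixed, the variations of $u(0)$ are the matrices $u(0)X$, where $X$ runs over a non-null real $3$-plane in $\mathfrak{sl}(2,\CC)$, by Lemma \ref{regular}.

The resulting variation of the line $\ker u(0)$ is a complex-linear functional of $X$. Its kernel consists of those $X$ which preserve that line. This is $n^\perp$, where $n\neq0$ is a nilpotent matrix annihilating the line. By Lemma \ref{linear}(iii), the functional maps our real $3$-plane onto $\CC$. So $e$ is a local diffeomorphism, and hence a covering of the simply connected surface $Q$.
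\end{proof}

\begin{prop}\label{normal}
Every minimal disk $f=[u]$ is an immersion of $D$, with Maslov index $4$ and with normal partial indices $(1,1)$. The tangent space of $M$ at $f$ maps isomorphically onto the real sections of the normal bundle.
\end{prop}
\begin{proof}
Let $X_1,X_2,X_3$ be the frame of Lemma \ref{regular}. The $uX_j$ define holomorphic sections of $f^*T\CP_3$ which form a real basis of $TP$ along the boundary. Since
$$u\wedge uX_1\wedge uX_2\wedge uX_3=(\det u)^2\;1\wedge X_1\wedge X_2\wedge X_3,$$
their determinant has exactly two zeros, both at the origin. So the Maslov index is $4$.

Now evaluate the real sections of $f^*T\CP_3$ at $\zeta=0$. Variations within $\mathcal B$ give all of $T_{f(0)}Q$, by Proposition \ref{toQ}. Infinitesimal reparameterizations give the complementary line $\CC f'(0)$. The evaluation is thus onto, which forces every partial index to be at least $1$. The indices are therefore $(2,1,1)$.

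Write $f'=\sum c_jY_j$ in a corresponding frame $Y_1,Y_2,Y_3$. The infinitesimal automorphisms of $D$ span $\{1,\zeta,\zeta^2\}\,\partial/\partial\zeta$ over $\CC$, and $df$ sends them to real sections. So $c_j$ and $\zeta^2c_j$ are both polynomials of degree at most $\kappa_j$. Hence $c_2=c_3=0$, and $c_1$ is a non-zero constant. Thus $f$ is an immersion, and the real sections of its normal bundle are
\begin{equation}\label{sections}
(a+\bar a\zeta)Y_2+(b+\bar b\zeta)Y_3,\qquad a,b\in\CC .
\end{equation}
The natural map from $T_fM$ to this $4$-dimensional space is injective, since its composition with evaluation at $0$ is $de$.
\end{proof}

Let $\varpi:\mathcal X_+=(\mathcal B\times D)/S^1\to M$ be the universal disk, and let $\Phi:\mathcal X_+\to\CP_3$ be the map $(u,\zeta)\mapsto[u(\zeta)]$. A non-zero section (\ref{sections}) has no zeros with $|\zeta|<1$. So $\Phi$ is a local diffeomorphism on the interior of $\mathcal X_+$. On the boundary, (\ref{product}) gives
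\begin{equation}\label{boundary}
\partial\mathcal X_+=\mathcal B/\{\pm1\}\cong\CP_1\times P,
\end{equation}
and here $\Phi$ is the projection to $P$.

\section{Recovering the Conformal Structure}\label{metrics}

The metric is obtained from the following result, which is \cite[Proposition 10.1]{LM}. The last assertion is established in the proof given there.

\begin{prop}[LeBrun--Mason]\label{machine}
Let $\varpi:\mathcal X\to M^4$ be a $\CP_1$-bundle which is the double of a closed-disk bundle $\mathcal X_+$, with involution $\varrho$. Let $\mathcal D\subset T_\CC\mathcal X$ be a field of complex $3$-planes such that
\begin{itemize}
\item $\varrho_*\mathcal D=\overline{\mathcal D}$, and $\mathcal D$ is smooth and involutive on $\mathcal X_+$;
\item $\mathcal D\cap\overline{\mathcal D}=0$ away from $\partial\mathcal X_+$;
\item $\mathcal D\cap\ker\varpi_*$ is the $(0,1)$-tangent bundle $V^{0,1}$ of the fibers; and
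\item $\mathcal D$ has degree $-4$ on each fiber.
\end{itemize}
Then $M$ has a unique smooth self-dual split-signature conformal structure whose $\beta$-surfaces are the projections of the leaves of $E=\mathcal D\cap T\partial\mathcal X_+$. The map $\xi\mapsto\varpi_*\mathcal D_\xi$ identifies $\mathcal X$ with the bundle of complex $\beta$-planes, smoothly and fiberwise holomorphically.
\end{prop}

\begin{thm}\label{exist}
The space $M$ of minimal disks carries a space-time-oriented self-dual Zollfrei conformal structure whose twistor pair is $(\CP_3,P)$, and whose twistor disks are the minimal disks.
\end{thm}
\begin{proof}
As in \cite[Theorem 10.2]{LM}, let $\mathcal D$ be the kernel of
$$\Phi_*^{1,0}:T_\CC\mathcal X_+\to\Phi^*T^{1,0}\CP_3 .$$
This map is onto in the interior, where $\Phi$ is a local diffeomorphism. It is onto along the boundary because $\partial\mathcal X_+\to P$ is a submersion and $P$ is totally real. So $\mathcal D$ is smooth, involutive, and of rank $3$, with $\mathcal D\cap\overline{\mathcal D}=0$ in the interior. Since the disks are immersed, $\mathcal D\cap\ker\varpi_*=V^{0,1}$.

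Along the boundary we have $\mathcal D=V^{0,1}\oplus(E\otimes\CC)$, where $E$ is tangent to the spheres $\CP_1\times\{y\}$ of (\ref{boundary}). Hence $\mathcal D$ extends by reflection to the double $\mathcal X$. On a fiber, $T_\CC\mathcal X/\mathcal D$ is the double of $(f^*T\CP_3,TP)$, which has degree $4$ by Proposition \ref{normal}. Since $T_\CC\mathcal X$ has degree zero, $\mathcal D$ has degree $-4$.

Proposition \ref{machine} now gives a self-dual conformal structure on $M\cong Q=\CP_1\times\CP_1$. Its $\beta$-surfaces are the sets $S_y$, $y\in P$, of minimal disks whose boundaries contain $y$. By (\ref{boundary}), each $S_y$ is the graph of a smooth map from the first factor to the second, and so is an embedded sphere. By (Z1), the structure is Zollfrei. We give it the space-time orientation $\mathcal Z_+=\mathcal X_+$.

Let $(Z,P_Z)$ be its twistor pair. Since $\Phi$ is constant on the leaves of $E$, it descends to a continuous map $\check\Phi:Z\to\CP_3$ with $\check\Phi(P_Z)=P$. For the vector fields of (Z4), the sections $\Phi_*^{1,0}\mathfrak w_j$ are holomorphic along each disk and vanish on a boundary arc. They therefore vanish identically, so $\check\Phi$ is a local biholomorphism on $Z-P_Z$.

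Being continuous, $\check\Phi$ is also holomorphic across the submanifold $P_Z$. The zero set of its Jacobian is either empty or of real dimension $4$, and it lies in the $3$-manifold $P_Z$. So it is empty, and $\check\Phi$ is a covering of $\CP_3$. Thus $\check\Phi$ is a biholomorphism.
\end{proof}

\begin{thm}\label{unique}
Any space-time-oriented self-dual Zollfrei manifold $(M',[g'])$ whose twistor pair is biholomorphic to $(\CP_3,P)$ is equivalent to the one just constructed.
\end{thm}
\begin{proof}
Let $\Psi:\mathcal Z'_+\to\CP_3$ be the collapsing map. By excision and the Thom isomorphism,
$$H_2(\CP_3,P)\cong H_2(\mathcal Z'_+,\partial\mathcal Z'_+)\cong\ZZ$$
is generated by a twistor disk of $M'$. Intersection with $Q$ takes the value $1$ somewhere on this group, and is non-negative on holomorphic disks. So the twistor disks of $M'$ are minimal.

It follows that $\Psi^{-1}(Q)$ is a smooth section of $\mathcal Z'_+$. This gives a diffeomorphism $M'\cong Q\cong M$, under which corresponding points have the same disk, by Proposition \ref{toQ}. The $\beta$-surfaces of $M'$ are therefore sent to the $S_y$. Their tangent planes determine the null cones and the orientation, while the oriented boundaries of the disks determine the space-time orientation.
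\end{proof}

Since the twistor construction is natural, Proposition \ref{toQ} and Theorems \ref{exist} and \ref{unique} together prove {\bf Theorem \ref{C}}.

We close this section with the examples announced in the introduction.

\begin{prop}
If $\phi:\RR^4-0\to\RR^4$ is smooth, $\phi(tx)=t\phi(x)$ for all real $t\neq0$, and $\|d\phi\|<1$ everywhere in the operator norm, then $P_\phi$ is docile for $q=\sum z_j^2$.
\end{prop}
\begin{proof}
Setting $\phi(0)=0$ makes $\phi$ a strict contraction of $\RR^4$. Let $x,v\in\RR^4$ be independent, and put $z=x+i\phi(x)=x+i\,d\phi_x(x)$. Let $w$ be either $v+i\phi(v)$ or $v+i\,d\phi_x(v)$. In both cases $\mathrm{Re}\,q(sz-tw)>0$ for real $(s,t)\neq0$. The Gram matrix of $z$ and $w$ thus has positive-definite real part, and so is invertible. Hence $z$ and $w$ span a projective line which is not tangent to $Q$. The first choice of $w$ shows that $[x]\mapsto[z]$ is injective. The second shows that it is an immersion with docile image.
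\end{proof}

The next examples are circle-invariant, and the breakdown they exhibit is of the kind discovered by Nakata \cite{nakata}. For $\kappa\geq0$, let $P_\kappa\subset\CP_3-Q$ be the image of the embedded $3$-sphere
$$p=\begin{pmatrix}e^{\eta}a&e^{\eta}b\\-e^{-\eta}\bar b&e^{-\eta}\bar a\end{pmatrix},\qquad|a|^2+|b|^2=1,\qquad\eta=\frac\kappa2\big(|a|^2-|b|^2\big).$$

\begin{prop}
Each $P_\kappa$ is totally real. It is docile for $\kappa<1$, whereas $(\CP_3,P_\kappa)$ is not a twistor pair for $\kappa>1$.
\end{prop}
\begin{proof}
Taking the two rows of a matrix defines a holomorphic map $G\to\CP_1\times\CP_1$. It fibers our $3$-sphere by circles over a totally real $2$-sphere, so no tangent space of $P_\kappa$ contains a complex line. Also,
$$\mathrm{Re}\det(dp)=|da|^2+|db|^2-d\eta^2,$$
and $|d\eta|\le\kappa$ on the unit sphere. This gives docility for $\kappa<1$.

Suppose that $(\CP_3,P_\kappa)$ is a twistor pair. The doubled normal bundle of a twistor disk is the quotient of $T_xM\otimes\CC$ by the tautological $\beta$-plane, which is $\mathcal O(1)\oplus\mathcal O(1)$. By the implicit function theorem, the compact family of twistor disks is therefore open and closed among all embedded holomorphic disks with boundary on $P_\kappa$. In particular, it is preserved by the circle action $z\mapsto z\diag(\lambda,1)$, $|\lambda|=1$.

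The orbits of this action in $P_\kappa$ bound the disks $f_p(\zeta)=[p\diag(\zeta,1)]$. A matrix with vanishing first column gives a fixed point in $\CP_3-P_\kappa$. The twistor disk through this point is invariant, so its boundary is an orbit. It is then a half of the projective line spanned by that orbit, and so must be one of the $f_p$. By connectedness, every $f_p$ is a twistor disk.

For $(a,b)=(\cos r,\sin r)$ with $0<r<\pi/2$, the point $f_p(0)$ is determined by the number $e^{\kappa\cos2r}\tan r$. This function runs from $0$ to $\infty$, and has logarithmic derivative $2-2\kappa$ at $r=\pi/4$. If $\kappa>1$ it is not injective, and two distinct twistor disks share an interior point. This is impossible.
\end{proof}

\section{Scalar-Flat K\"ahler Metrics}

Let $\Omega_Q$ be the meromorphic $3$-form $q^{-2}\sum_j(-1)^{j-1}z_j\,dz_1\cdots\widehat{dz_j}\cdots dz_4$ on $\CP_3$. By \cite[Proposition 11.5]{LM}, a twistor pair $(\CP_3,P)$ with $P\cap Q=\emptyset$ comes from a scalar-flat indefinite K\"ahler metric whenever a non-zero constant multiple of $\Omega_Q$ is real on $P$. By Theorem \ref{C}, every docile $P$ with this reality property therefore yields such a metric.

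In the opposite direction, \cite[Theorems 11.2, 11.3]{LM} show that a {\em Zollfrei} scalar-flat indefinite K\"ahler surface is $\CP_1\times\CP_1$ and has twistor space $\CP_3$. To remove the Zollfrei hypothesis we use a theorem of Connes \cite{connes}; see also \cite{candel}.

\begin{thm}[Connes]\label{connes}
Suppose that an oriented $2$-dimensional foliation of a closed manifold has a holonomy-invariant transverse measure. If the Euler class of its tangent bundle is positive on the associated foliation cycle, then some leaf is a sphere.
\end{thm}

\begin{proof}[Proof of Theorem \ref{D}]
The metric is self-dual, and its K\"ahler form $\omega$ is a timelike section of $\Lambda^-$ \cite[\S11]{LM}. We orient $M$ by $\omega\wedge\omega$ and the $\beta$-planes by $\omega$. Let $c_1$ denote the first Chern class of the symplectic manifold $(M,\omega)$. By \cite{lalonde}, we may identify $\omega$ with a sum of area forms on $S^2\times S^2$. Then $c_1=(2,2)$ and $c_1\cdot[\omega]>0$.

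Split $TM=T_+\oplus T_-$ into orthogonal complex lines, one positive and one negative, and orient both by $\omega$. A $\beta$-plane is the graph of an anti-isometry $T_+\to T_-$. This map preserves the orientations, since otherwise $\omega$ would vanish on its graph, contrary to Lemma \ref{pos}. Hence $E\cong\pp^*T_+\cong\pp^*T_-$ as oriented bundles, and
\begin{equation}\label{euler}
2e(E)=\pp^*c_1 .
\end{equation}

Complete $\varphi_1=\omega/\sqrt2$ to a local pseudo-orthonormal frame of $\Lambda^-$, with connection form $\vartheta$, and consider
$$\Omega=(\varphi_1+\cos t\;\varphi_2+\sin t\;\varphi_3)\wedge(dt-\vartheta).$$
The calculation in the proof of \cite[Proposition 11.4]{LM} shows that $\Omega$ is a globally defined closed $3$-form on $F$ with kernel $E$. That calculation is local, and uses only the scalar-flat K\"ahler condition. So $\Omega$ is an invariant transverse volume form.

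Orient $F$ by $\pp^*\omega\wedge\Omega$. The fiber integral of $\Omega$ is a constant multiple of $\omega$, so
$$\int_F\pp^*\alpha\wedge\Omega=c\int_M\alpha\wedge\omega$$
for all $2$-forms $\alpha$. Taking $\alpha=\omega$ shows that $c>0$. By (\ref{euler}), $\int_Fe(E)\wedge\Omega>0$, and Theorem \ref{connes} provides a spherical leaf $L_0$.

The union of the spherical leaves homologous to $L_0$ is open, by Reeb stability. Since $\pp^*\omega$ is closed and positive on $E$, these leaves have bounded area, and Lemma \ref{leaves} shows that their union is also closed. Thus every leaf is a sphere.

Each $\beta$-surface $S$ is now an immersed sphere. By (\ref{euler}), $c_1\cdot S=4$, so its normal Euler number is $2$. By Lemma \ref{pos}, $S\cdot S=2+2\delta$, where $\delta\geq0$ counts the pairs of distinct points with the same image. If $S$ has bidegree $(k,l)$, then $k+l=2$, and so $S\cdot S=2kl\le2$. Hence $\delta=0$. All $\beta$-surfaces are therefore embedded spheres, and the metric is Zollfrei by (Z1).
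\end{proof}

\begin{thebibliography}{99}
\bibitem{breuning} P. Breuning, {\em Immersions with bounded second fundamental form}, J. Geom. Anal. 25 (2015).
\bibitem{candel} A. Candel, {\em Uniformization of surface laminations}, Ann. Sci. \'Ecole Norm. Sup. 26 (1993).
\bibitem{connes} A. Connes, {\em A survey of foliations and operator algebras}, Proc. Sympos. Pure Math. 38, Part 1, Amer. Math. Soc., 1982.
\bibitem{glob} J. Globevnik, {\em Perturbation by analytic discs along maximal real submanifolds of $\CC^N$}, Math. Z. 217 (1994).
\bibitem{gromov} M. Gromov, {\em Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. 82 (1985).
\bibitem{kamada} H. Kamada, {\em Compact scalar-flat indefinite K\"ahler surfaces with Hamiltonian $S^1$-symmetry}, Comm. Math. Phys. 254 (2005).
\bibitem{lalonde} F. Lalonde and D. McDuff, {\em $J$-curves and the classification of rational and ruled symplectic $4$-manifolds}, in Contact and Symplectic Geometry, Cambridge Univ. Press, 1996.
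\bibitem{LM} C. LeBrun and L. J. Mason, {\em Nonlinear gravitons, null geodesics, and holomorphic disks}, Duke Math. J. 136 (2007). Results are numbered as in arXiv:math/0504582.
\bibitem{LMew} C. LeBrun and L. J. Mason, {\em The Einstein--Weyl equations, scattering maps, and holomorphic disks}, Math. Res. Lett. 16 (2009), arXiv:0806.3761.
\bibitem{LMdocile} C. LeBrun and L. J. Mason, {\em Zoll metrics, branched covers, and holomorphic disks}, Comm. Anal. Geom. 18 (2010), arXiv:1002.2993.
\bibitem{mcduff} D. McDuff, {\em The structure of rational and ruled symplectic $4$-manifolds}, J. Amer. Math. Soc. 3 (1990).
\bibitem{MS} D. McDuff and D. Salamon, {\em $J$-holomorphic Curves and Symplectic Topology}, Amer. Math. Soc., 2004.
\bibitem{mckay} B. McKay, {\em Smooth projective planes}, Geom. Dedicata 116 (2005), arXiv:math/0412500.
\bibitem{mckay2} B. McKay, {\em Summary of progress on the Blaschke conjecture}, arXiv:1309.1326.
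\bibitem{nakata} F. Nakata, {\em Wave equations and the LeBrun--Mason correspondence}, Trans. Amer. Math. Soc. 364 (2012), arXiv:0907.0928.
\bibitem{oh} Y.-G. Oh, {\em Riemann--Hilbert problem and application to the perturbation theory of analytic discs}, Kyungpook Math. J. 35 (1995).
\bibitem{pen} R. Penrose, {\em Nonlinear gravitons and curved twistor theory}, Gen. Relativity Gravitation 7 (1976).
\bibitem{PS} A. Pressley and G. Segal, {\em Loop Groups}, Oxford Univ. Press, 1986.
\bibitem{rochon} F. Rochon, {\em On the uniqueness of certain families of holomorphic disks}, arXiv:0709.1118.
\bibitem{tod} K. P. Tod, {\em Indefinite conformally-ASD metrics on $S^2\times S^2$}, in Further Advances in Twistor Theory, Vol. III, Chapman \& Hall/CRC, 2001.
\end{thebibliography}
\end{document}
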